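\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\br}{{\mathbf{r}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\N}{{\mathcal{N}}}
\renewcommand{\O}{{\mathcal{O}}}
\renewcommand{\S}{{\mathcal{S}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Rad}{\operatorname{Rad}}
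\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\mt}{\varnothing}

\begin{document}
\title[KMS States and Nonabelian Periodicity Groups]{KMS States and Nonabelian Periodicity Groups of Self-Similar $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group or groupoid $G$ act self-similarly on a strongly connected finite $k$-graph $\Lambda$. We construct a countable, possibly nonabelian, group $P$ of unitaries in a corner of $\O_{G,\Lambda}$ and a group $\Gamma$ of automorphisms of $P$. Restriction maps the KMS simplex of $\O_{G,\Lambda}$ onto the simplex of $\Gamma$-invariant traces on $P$. It is an affine homeomorphism if and only if the action satisfies a condition that we call tightness, and all finite-state actions do. This extends a theorem of Li and Yang to actions which need not be amenable, pseudo free or locally faithful. We also treat the reduced algebra and graphs which are not strongly connected. Examples show that every simplex of invariant traces occurs, and that tightness cannot be dropped.
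\end{abstract}

\maketitle

\section{Introduction}

The C*-algebra $\O_{G,\Lambda}$ of a self-similar action of $G$ on a $k$-graph $\Lambda$ was introduced by Li and Yang \cite{LY21}. It is a common generalization of higher-rank graph algebras \cite{KP00} and Exel--Pardo algebras \cite{EP17}, and hence of the unital Katsura algebras and the Nekrashevych algebras. Every vector $\br$ of $k$ real numbers gives a one-parameter subgroup of its gauge action, and one would like to know the KMS states.

Li and Yang \cite[Theorem 6.12]{LY19} found them under six hypotheses: $G$ is amenable; the finite $k$-graph $\Lambda$ is strongly connected; the action is pseudo free, locally faithful and finite-state; and the Perron--Frobenius eigenvector is $G$-invariant. The KMS simplex is then the tracial state space of $\ca(\Per_{G,\Lambda})$, where $\Per_{G,\Lambda}$ is a subgroup of $\bZ^k$. This generalizes \cite{HLRS15}. Afsar, Brownlowe, Ramagge and Whittaker \cite{ABRW} removed amenability and pseudo freeness and allowed groupoids, keeping the other four hypotheses. For trivial $G$, Christensen \cite{Chr18} removed strong connectedness. Faithful actions in rank one are studied in \cite{LRRW14, LRRW18, Yos19, MS26}. In all of these results the isotropy of a typical path embeds in $\bZ^k$. Without local faithfulness even the interior of the isotropy can be nonabelian (see \cite{ADHMNY}). Neshveyev's theorem \cite{Nes13} still parametrizes KMS states by measurable fields of traces on isotropy groups. But, as is pointed out in \cite{NS22}, few results determine those fields when the underlying measure has no atoms.

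In this paper we determine them for a class of actions that contains all finite-state ones. Let $\Lambda$ be strongly connected and let the action be arbitrary. Our approach has three ingredients:
(1) restricting a finite tuple of bisections along a random path is a Markov chain, which is eventually recurrent if its laws are tight (Lemma \ref{L:markov});
(2) a suitable maximal recurrent family of cycline unitaries is a group $P$, and it trivializes the tight part of the isotropy bundle almost everywhere (Theorem \ref{T:P});
(3) in this trivialization the groupoid acts through a group $\Gamma\le\Aut(P)$ (Lemma \ref{L:transport}).
Our structure theorem, Theorem \ref{T:main}, says that restriction is always a split affine surjection
\[
\{\text{KMS states of }\O_{G,\Lambda}\}\longrightarrow \Tr(P)^\Gamma
\]
onto the $\Gamma$-invariant traces of $P$, and that \emph{it is bijective if and only if the action is tight}. In particular the KMS simplex is never empty. For a tight action, $P$ is the isotropy group of almost every path, and it is an extension of $\Per_{G,\Lambda}$ by a group which is trivial in the locally faithful case.

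As applications, we decide which tight actions satisfy the conclusion of Li and Yang, characterize uniqueness of the KMS state, and compute the KMS simplex of the reduced algebra (Corollaries \ref{C:LY}--\ref{C:red}). Theorem \ref{T:reducible} removes strong connectedness. Thus five of the six hypotheses disappear, and the finite-state condition is weakened to tightness.

The examples in Section \ref{S:eg} show that this is sharp in two ways. Every simplex of invariant traces on a countable group, the Poulsen simplex included, arises from a finite-state action (Theorem \ref{T:range}). For a non-tight action we identify only a retract of the KMS simplex, and in general no other group does better: there is an action whose KMS simplex, with its natural product, is not a space of traces on any discrete group (Theorem \ref{T:wild}).

Our use of maximal recurrent families is motivated by the theory of minimal ideals in semigroups of random maps and by the road colouring problem \cite{BF11, HM11}. No result from that theory is needed.

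\subsection*{Notation and conventions}
We allow $1\le k\le\infty$. The monoid $\bN^k$ consists of the finitely supported vectors and is directed by the coordinatewise order. All $k$-graphs are finite ($|\Lambda^n|<\infty$ for all $n$) and source-free. A \emph{trace} on a discrete group $H$ is a positive definite class function $\tau$ with $\tau(1)=1$. The traces form the tracial state space $\Tr(H)$ of $\ca(H)$, with the topology of pointwise convergence.

\section{Preliminaries}

This section fixes the setting and recalls the results that we use.

\subsection{Self-similar $k$-graphs}
We use the notation of \cite{KP00}. For $x\in\Lambda^\infty$ put $x(n):=s(x(0,n))$. The cylinder set of $\lambda\in\Lambda$ is $Z(\lambda)$, and $T_n(v,w):=|v\Lambda^nw|$.

\begin{defn}
Let $G$ be a countable groupoid with unit space $\Lambda^0$. A \emph{self-similar action} $(G,\Lambda)$ assigns to $g\in G$ and $\mu\in s(g)\Lambda$ a path $g\cdot\mu\in r(g)\Lambda^{d(\mu)}$ and an element $g|_\mu\in G$ with source $s(\mu)$ and range $s(g\cdot\mu)$, such that
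\begin{enumerate}
\item $r(\mu)\cdot\mu=\mu$, $\ r(\mu)|_\mu=s(\mu)$ and $g|_{s(g)}=g$;
\item $(gh)\cdot\mu=g\cdot(h\cdot\mu)$ and $(gh)|_\mu=g|_{h\cdot\mu}h|_\mu$;
\item $g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu)$ and $g|_{\mu\nu}=(g|_\mu)|_\nu$.
\end{enumerate}
The algebra $\O_{G,\Lambda}$ is the universal C*-algebra generated by a Cuntz--Krieger family $\{s_\mu\}$ and elements $\{u_g\}$ with $u_v=s_v$, $u_g^*=u_{g^{-1}}$, $u_gu_h=u_{gh}$ and $u_gs_\mu=s_{g\cdot\mu}u_{g|_\mu}$, whenever the right-hand sides are defined.
\end{defn}

This is the setting of \cite{ABRW} without faithfulness. A self-similar action of a group $G_0$ in the sense of \cite{LY19} is the case $G=G_0\ltimes\Lambda^0$, with $u_{(g,v)}=u_gs_v$.

Put $N_v:=\{g\in vGv: g\cdot\mu=\mu\text{ for all }\mu\in v\Lambda\}$. Each $\mu\in v\Lambda$ gives a homomorphism $N_v\to N_{s(\mu)}$, $g\mapsto g|_\mu$. The action is \emph{finite-state} if each set $\{g|_\mu:\mu\in s(g)\Lambda\}$ is finite. It is \emph{pseudo free} if $g$ is a unit whenever $g\cdot\mu=\mu$ and $g|_\mu$ is a unit for some $\mu$. It is \emph{locally faithful} if all $N_v$ are trivial. We call it \emph{weakly faithful} if for all $v$ and $g\in N_v$ some $g|_\mu$ is a unit.

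\subsection{The path groupoid}
The formal products $\mu g$ with $s(\mu)=r(g)$ form a left cancellative category $\C$, with
\[
(\mu g)(\nu h)=\mu(g\cdot\nu)\,g|_\nu h,\qquad d(\mu g)=d(\mu).
\]
It acts on $\Lambda^\infty$ by $(\mu g)\cdot x=\mu(g\cdot x)$, where $(g\cdot x)(0,n)=g\cdot x(0,n)$. Put $t_{\mu g}:=s_\mu u_g$, so that $t_at_b=t_{ab}$. The action is \emph{irreducible} if $v\C w\ne\mt$ for all $v,w\in\Lambda^0$. This holds if $\Lambda$ is strongly connected.

The \emph{path groupoid} $\G$ (cf.~\cite{EP17, Spi20}) consists of the classes $[a,b,x]$, where $a,b\in\C$ and $x\in\Lambda^\infty$ satisfy $s(a)=s(b)=r(x)$, modulo $[a,b,c\cdot y]=[ac,bc,y]$. The element $[a,b,x]$ has range $a\cdot x$, source $b\cdot x$ and degree $d(a)-d(b)$, and $[a,b,x][b,c,x]=[a,c,x]$. The sets $Z(a,b):=\{[a,b,x]:x\in Z(s(a))\}$ form a basis of compact open bisections. So $\G$ is a second countable ample groupoid, possibly non-Hausdorff. By left cancellation,
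\begin{equation}\label{E:equal}
[a,b,x]=[a',b,x]\iff a\,x(0,n)=a'x(0,n)\text{ in $\C$ for some }n.
\end{equation}
Let $\S$ be the countable inverse semigroup of compact open bisections. Since $Z(a,b)=\bigsqcup_{\lambda\in s(a)\Lambda^n}Z(a\lambda,b\lambda)$, every $B\in\S$ can be written, for all large $n$, as
\begin{equation}\label{E:normal}
B=\bigsqcup_{\nu\in A}Z(a_\nu,\nu),\qquad A\subseteq\Lambda^n,\ a_\nu\in\C.
\end{equation}

\begin{prop}
There is an isomorphism $\O_{G,\Lambda}\cong\ca(\G)$ taking $t_at_b^*$ to the indicator function of $Z(a,b)$.
\end{prop}

\begin{proof}
The indicator functions satisfy the defining relations, which gives a homomorphism $\O_{G,\Lambda}\to\ca(\G)$. By \cite[Theorem 13.3]{Exe08} and \cite{Exe10}, $\ca(\G)$ is universal for the unital $*$-representations of $\S$ that are additive on disjoint subsets of the unit space. For $B$ as in \eqref{E:normal} put $\pi(B):=\sum_\nu t_{a_\nu}s_\nu^*$. The Cuntz--Krieger relation shows that increasing $n$ does not change this sum. By \eqref{E:equal} and compactness, it therefore depends only on $B$. The map $\pi$ is additive on disjoint unions and $\pi(Z(a,b))=t_at_b^*$, so it preserves adjoints. To compute $\pi(B)\pi(B')$, refine $B'$ until all its coefficients $a'$ have degree at least $n$. Then $s_\nu^*t_{a'}$ is $t_c$ if $a'=\nu c$, and is zero if there is no such $c$. The same rule holds in $\S$. So $\pi$ is multiplicative, and it induces the inverse homomorphism.
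\end{proof}

From now on we identify each $B\in\S$ with the corresponding partial isometry. If $B$ meets the isotropy group $\G_x^x$, we write $B_x$ for the unique common element. A triple $(\mu,g,\nu)$ is \emph{cycline} if $Z(\mu g,\nu)\subseteq\Iso(\G)$. As in \cite{LY19}, $\Per_{G,\Lambda}$ is the set of differences $d(\mu)-d(\nu)$ over cycline triples.

\subsection{KMS states}
Fix $\beta>0$ and $\br\in\prod_{i=1}^k\bR$, and put $\rho:=(e^{\beta\br_i})_i$. The dynamics multiplies $t_c$ by $e^{it\,\br\cdot d(c)}$, so a KMS$_\beta$ state $\phi$ satisfies
\[
\phi(t_c\,y)=\rho^{-d(c)}\phi(y\,t_c)\qquad(c\in\C,\ y\in\O_{G,\Lambda}).
\]
Call a Borel measure $M$ on $\Lambda^\infty$ \emph{admissible} if $M(c\cdot Y)=\rho^{-d(c)}M(Y)$ for all $c\in\C$ and all Borel sets $Y\subseteq Z(s(c))$.

\begin{thm}[{\cite[Theorem 1.3]{Nes13}, \cite[Theorem 2.3]{NS22}}]\label{T:Nesh}
The KMS$_\beta$ states correspond bijectively to the pairs consisting of an admissible probability measure $M$ and a measurable field of traces $\tau_x\in\Tr(\G_x^x)$, defined up to null sets, which is invariant: for almost every $x$, one has $\tau_{r(\eta)}\circ\Ad\eta=\tau_x$ for all $\eta\in\G$ with source $x$. The correspondence is given by
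\[
\phi(B)=\int\tau_x(B_x)\,dM(x)\qquad(B\in\S),
\]
where the integrand is zero if $B\cap\G_x^x=\mt$.
\end{thm}

A vector $m$ on $\Lambda^0$ is \emph{$G$-invariant} if $m(r(g))=m(s(g))$ for all $g$. The formula
\begin{equation}\label{E:M}
M(Z(\lambda))=\rho^{-d(\lambda)}m(s(\lambda))
\end{equation}
is a bijection between admissible probability measures and $G$-invariant probability vectors $m$ with $T_nm=\rho^nm$ for all $n$. Indeed, the eigenvalue equations are the consistency conditions for \eqref{E:M}. Invariance of $m$ is equivalent to $G$-invariance of $M$, because $g\cdot Z(\lambda)=Z(g\cdot\lambda)$ and $g|_\lambda$ goes from $s(\lambda)$ to $s(g\cdot\lambda)$.

\begin{prop}\label{P:PF}
Let $(G,\Lambda)$ be irreducible. There is exactly one $\rho$ for which an admissible probability measure exists. This measure is unique and $m>0$. If $\Lambda$ is strongly connected, then $m$ is the Perron--Frobenius eigenvector $x_\Lambda$ of \cite{HLRS15}, which is therefore always $G$-invariant.
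\end{prop}

\begin{proof}
Each $g$ maps $s(g)\Lambda^n$ bijectively onto $r(g)\Lambda^n$ and keeps sources in their $G$-orbits. So the $T_n$ preserve the $G$-invariant vectors, and act on them as commuting nonnegative matrices indexed by the orbits. By irreducibility, some finite sum of these matrices has positive entries. By Perron's theorem this sum has exactly one nonnegative normalized eigenvector $m$. Moreover $m>0$ and its eigenvalue is simple. Hence $m$ is an eigenvector of every $T_n$, and it is the only common nonnegative one. The eigenvalues are positive because $\Lambda$ is source-free. If $\Lambda$ is strongly connected, then $x_\Lambda$ is the only positive normalized common eigenvector of the $T_n$ \cite{HLRS15}.
\end{proof}

\textsf{Until Subsection \ref{SS:reducible}, the action is irreducible, and $\rho$, $m$ and $M$ are those of Proposition \ref{P:PF}.} The KMS$_\beta$ states for $e^{\beta\br}=\rho$ are simply called \emph{KMS states}. For other $(\beta,\br)$ there are none. Let $M_w$ be the normalized restriction of $M$ to $Z(w)$, and put $p(\lambda):=M_{r(\lambda)}(Z(\lambda))$. Then $p>0$ and $p(\mu\nu)=p(\mu)p(\nu)$.

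\section{Tightness of Self-Similar Actions}

In this section we study how bisections behave when they are restricted along a random path. For $w\in\Lambda^0$ let $\S_w:=s_w\S s_w$. For $B\in\S_w$ and $c\in w\C$ define
\[
B|_c:=t_c^*Bt_c\in\S_{s(c)}.
\]
Then $(B|_c)|_{c'}=B|_{cc'}$. A \emph{tuple at $w$} is a finite tuple in $\S_w$, with $w$ as part of the data. Tuples are restricted entrywise.

\subsection{Tight tuples and recurrent tuples}

\begin{defn}
A tuple $F$ at $w$ is
\begin{enumerate}
\item \emph{tight} if for every $\varepsilon>0$ there are a finite set $A$ of tuples and $n_0\in\bN^k$ such that $M_w\{x:F|_{x(0,n)}\in A\}\ge1-\varepsilon$ for all $n\ge n_0$;
\item \emph{recurrent} if for every $\mu\in w\Lambda$ there is $\nu\in s(\mu)\Lambda w$ with $F|_{\mu\nu}=F$. Its \emph{class} is then $[F]:=\{F|_\mu:\mu\in w\Lambda\}$.
\end{enumerate}
A subset of $\S_w$ is \emph{recurrent} if all finite tuples in it are. The action is \emph{tight} if every $B\in\S_w$ is tight, for every $w$.
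\end{defn}

A tuple is tight if and only if its entries are. Both properties pass from $F$ to $F|_\mu$ for $\mu\in\Lambda$. Restriction along a path is injective on a recurrent set, because it can be undone on any finite subset. It can also be undone along $\C$: if $F$ is recurrent, $c=\mu g$ and $F|_{\mu\nu}=F$, then
\begin{equation}\label{E:undo}
(F|_c)|_{g^{-1}\nu}=F.
\end{equation}

\begin{prop}\label{P:fs}
Suppose that for all $g\in G$ and $\varepsilon>0$ there is a finite set $A\subseteq G$ with $M_{s(g)}\{x:g|_{x(0,n)}\notin A\}<\varepsilon$ for all $n$. Then the action is tight. If the action is finite-state, then each $B\in\S_w$ has only finitely many restrictions $B|_\lambda$, $\lambda\in w\Lambda$.
\end{prop}

\begin{proof}
By \eqref{E:normal} we may assume that $B=Z(\mu g,\nu)$. For $\lambda\in w\Lambda^n$, the set $B|_\lambda$ is the union of the sets $Z(\alpha\,g|_{\lambda'},\kappa)$ over all $\alpha,\kappa,\lambda'$ with
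\[
\lambda\kappa=\nu\lambda',\qquad \mu(g\cdot\lambda')=\lambda\alpha,\qquad d(\lambda')=n.
\]
Here $d(\kappa)=d(\nu)$ and $d(\alpha)=d(\mu)$. So, as long as all the $g|_{\lambda'}$ that occur lie in $A$, the restriction $B|_\lambda$ lies in a finite set independent of $n$. This proves the second assertion. For each remaining $\lambda$ we have $p(\lambda)p(\kappa)\le p(\lambda')$ for some $\lambda'$ with $g|_{\lambda'}\notin A$, and $\lambda'$ determines $\lambda$. So these $\lambda$ have total probability at most $\varepsilon/\min\{p(\kappa):d(\kappa)=d(\nu)\}$.
\end{proof}

For a function $f$ on tuples and a tuple $E$ at $w$, put
\[
Q_qf(E):=\sum_{\mu\in w\Lambda^q}p(\mu)f(E|_\mu).
\]
Call $f$ \emph{harmonic} if $Q_qf=f$ for all $q\in\bN^k$.

\begin{lem}\label{L:markov}
Let $F$ be a tight tuple at $w$.
\begin{enumerate}
\item For almost every $x\in Z(w)$, the tuple $F|_{x(0,n)}$ is recurrent for all large $n$.
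\item If $F$ is recurrent, then every bounded harmonic function on $[F]$ is constant.
\item If $F$ is a single recurrent bisection $B$, then the recurrent subsets of $[B]$ have bounded cardinality.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a translation invariant mean $\omega$ on $\bN^k$. On the countable set of restrictions of $F$ along paths, define
\[
\pi_F(E):=\omega\big(n\mapsto M_w\{x:F|_{x(0,n)}=E\}\big).
\]
By tightness, $\pi_F$ is a probability measure. Invariance of $\omega$ gives $\pi_FQ_q\le\pi_F$, and equality holds because both sides have mass one. In particular the support of $\pi_F$ is closed under restriction along paths.

(1) Suppose that $\pi_F(E)>0$. Let $W$ be the set of tuples of which $E$ is not a restriction along a path. Then $Q_q1_W\ge1_W$, and both functions have the same integral. Hence $Q_q1_W(E)=1_W(E)=0$ for all $q$, which says that $E$ is recurrent. The events $\{x:F|_{x(0,n)}\text{ is recurrent}\}$ increase with $n$, and we have just shown that the mean of their probabilities is $1$. So their union is conull.

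(2) The support of $\pi_F$ is now all of $[F]$. If $f$ is bounded and harmonic, then
\[
\sum_E\pi_F(E)\sum_{d(\mu)=q}p(\mu)\,|f(E|_\mu)-f(E)|^2=\int\big(Q_q|f|^2-|f|^2\big)\,d\pi_F=0
\]
for every $q$. So $f$ is constant.

(3) The function $E\mapsto\pi_E(B)$ on $[B]$ is bounded, and it is harmonic by invariance of $\omega$. By (2) it is the constant $\delta:=\pi_B(B)>0$. Let $R\subseteq[B]$ be a finite recurrent set. For fixed $n$ the events $\{x:E|_{x(0,n)}=B\}$, $E\in R$, are disjoint, since restriction is injective on $R$. Applying $\omega$ gives $|R|\delta\le1$.
\end{proof}

\subsection{The tight part of the isotropy}
Let $x\in\Lambda^\infty$ and $\lambda=x(0,n)$. We say that $B\in\S_{x(n)}$ \emph{represents} $\gamma\in\G_x^x$ at level $n$ if $\gamma\in s_\lambda Bs_\lambda^*$. Then $B|_{x(n,n')}$ represents $\gamma$ at level $n'$, for every $n'\ge n$.

\begin{lem}\label{L:local}
Any two representatives of $\gamma\in\G_x^x$ have the same restriction at all large levels. If $B\in\S_{r(x)}$ does not meet $\G_x^x$, then $B|_{x(0,n)}=\mt$ for all large $n$.
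\end{lem}

\begin{proof}
After passing to a common level and shifting $x$, we may assume that $\gamma\in B\cap B'$. The open set $s(B\cap B')$ contains $Z(\lambda)$ for all long initial segments $\lambda$ of $x$, and then $Bs_\lambda=B's_\lambda$. For the second assertion, either $x$ lies outside the compact set $s(B)$, or $B$ moves $x$. In both cases $s_\lambda^*Bs_\lambda$ is empty for long $\lambda$.
\end{proof}

Let $\U_w$ be the group of $U\in\S_w$ with $U\subseteq\Iso(\G)$ and $s(U)=Z(w)$. Its elements are unitaries of $s_w\O_{G,\Lambda}s_w$ which are finite sums of terms $s_\mu u_gs_\nu^*$ over cycline triples. They commute with the projections $t_ct_c^*$, so $U\mapsto U|_c$ is a homomorphism $\U_w\to\U_{s(c)}$. Hence
\[
\T_w:=\{U\in\U_w: U|_c\text{ is tight for all }c\in w\C\}
\]
is a subgroup, and $\T_w|_c\subseteq\T_{s(c)}$. Define
\[
\N:=\bigcup\{t_cUt_c^*:c\in\C,\ U\in\T_{s(c)}\},\qquad \N_x:=\N\cap\G_x^x.
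\]
We have $t_{\lambda g}Ut_{\lambda g}^*=s_\lambda(U|_{g^{-1}})s_\lambda^*$. So $\N_x$ consists of the elements represented by a member of some $\T_w$, and it is a subgroup of $\G_x^x$. The open set $\N$ is invariant under conjugation in $\G$. This is clear for conjugation by $t_a$. For conjugation by $t_b^*$, represent the element of $\N$ at an initial segment $\lambda$ with $d(\lambda)\ge d(b)$. Then $\lambda=bc$ for some $c\in\C$, and $t_b^*s_\lambda=t_c$.

\begin{prop}\label{P:tight}
The action is tight if and only if $\N_x=\G_x^x$ for almost every $x$.
\end{prop}

\begin{proof}
Suppose that the action is tight, so that $\T_w=\U_w$. A nonempty recurrent $B\in\S_w$ has no empty restriction along a path. By Lemma \ref{L:local} it meets $\G_y^y$ for every $y\in Z(w)$, and so $B\in\U_w$. Since $\S$ is countable, Lemma \ref{L:markov} shows that, for almost every $x$, every element of $\G_x^x$ has a recurrent representative. Hence $\N_x=\G_x^x$.

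Conversely, let $B\in\S_w$. By Lemma \ref{L:local}, for almost every $x\in Z(w)$ the restriction $B|_{x(0,n)}$ is eventually empty or in $\T_{x(n)}$. Given $\varepsilon$, there is thus $n_0$ such that $B|_{x(0,n_0)}$ is tight with probability at least $1-\varepsilon$. Since $w\Lambda^{n_0}$ is finite, it follows that $B$ is tight.
\end{proof}

\section{The Nonabelian Periodicity Group}

Our goal here is to construct the pair $(P,\Gamma)$ and to compare $P$ with $\Per_{G,\Lambda}$. Fix a vertex $v$ such that every $\mu\in v\Lambda$ extends to a path in $v\Lambda v$. Such a vertex exists because $\Lambda^0$ is finite. If $\Lambda$ is strongly connected, any vertex will do.

For $x\in Z(v)$ let $\iota_x\colon\T_v\to\N_x$ be the homomorphism $U\mapsto U_x$. By Lemma \ref{L:local}, \emph{$\iota_x$ is injective on every recurrent set, for every $x$}.

\subsection{Existence and uniqueness}

\begin{defn}
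A \emph{periodicity group} at $v$ is a recurrent subgroup $P\le\T_v$ such that $\iota_x(P)=\N_x$ for almost every $x\in Z(v)$. Its \emph{holonomy group} $\Gamma$ consists of those $\alpha\in\Aut(P)$ such that, for every finite tuple $F$ in $P$, there is $c\in v\C v$ with $\alpha(F)=F|_c$.
\end{defn}

By \eqref{E:undo}, $\Gamma$ is a group.

\begin{thm}\label{T:P}
A periodicity group at $v$ exists. If the action is finite-state, then every maximal recurrent subgroup of $\U_v$ is one.
\end{thm}

\begin{proof}
Let $O$ range over the countably many classes of recurrent elements of $\T_v$. By Lemma \ref{L:markov}(3), the recurrent subsets of $O\cap\T_v$ have a largest cardinality $n_O$.

\underline{Step 1.} \emph{Every finite recurrent set $F\subseteq\T_v$ is contained in a finite recurrent set $F'\subseteq\T_v$ with $|F'\cap O|=n_O$.}
Take a recurrent set $R\subseteq O\cap\T_v$ with $n_O$ elements. By Lemma \ref{L:markov}(1), the tuple $(F,R)|_\mu$ is recurrent for some $\mu$. Choose $\nu$ with $F|_{\mu\nu}=F$. Then $F':=F\cup R|_{\mu\nu}$ is recurrent, and $R|_{\mu\nu}$ consists of $n_O$ distinct elements of $O$.

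\underline{Step 2.} Start from $\{s_v\}$ and apply Step 1 to each class in turn. The union is a recurrent set $P\subseteq\T_v$ with
\begin{equation}\label{E:full}
|P\cap O|=n_O\quad\text{for all }O.
\end{equation}
By the choice of $n_O$, the set $P$ is a maximal recurrent subset of $\T_v$. Restrictions are homomorphisms, so the subgroup generated by a recurrent set is recurrent. Hence $P$ is a group.

\underline{Step 3.} \emph{If a recurrent set $P\subseteq\T_v$ satisfies \eqref{E:full}, then $\iota_x(P)=\N_x$ almost everywhere.}
By Lemma \ref{L:markov}(1) and countability, almost every $x\in Z(v)$ has the following property: for all $n$ and all tuples $F$ in $\T_{x(n)}$, the tuple $F|_{x(n,n')}$ is recurrent for large $n'$. Fix such an $x$. Every $\gamma\in\N_x$ has a recurrent representative in some $\T_{x(n)}$. By Lemma \ref{L:local}, the class of this representative depends only on $\gamma$. It is one of the classes $O$, because some path leads from $x(n)$ back to $v$.

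Suppose that $\gamma_1,\dots,\gamma_l\in\N_x$ are distinct and have class $O$. At a large level their representatives form a recurrent set of $l$ elements of $O$. Restricting along a path back to $v$ shows that $l\le n_O$. But $\iota_x(P\cap O)$ already consists of $n_O$ elements of class $O$. So $\iota_x(P)=\N_x$.

Finally, let the action be finite-state. By Proposition \ref{P:fs}, $\T_v=\U_v$ and every $O$ is finite. Let $P$ be a maximal recurrent subgroup, and suppose that $|P\cap O|<n_O$. For finite $F\subseteq P$, let $X_F$ be the set of $U\in(O\cap\T_v)\setminus P$ such that $F\cup\{U\}$ is recurrent. These finite sets decrease as $F$ grows, and they are nonempty by Step 1. So they have a common element, contradicting maximality. Thus \eqref{E:full} holds, and Step 3 applies.
\end{proof}

Let $Y$ be a conull Borel subset of $Z(v)$ on which $\iota_x(P)=\N_x$. Its saturation under $\G$ is conull in $\Lambda^\infty$. Indeed, for each $w$ an element of $v\C w$ maps $Z(w)$ into $Z(v)$ and scales $M$ by a positive constant.

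\begin{lem}\label{L:transport}
Let $P$ and $P'$ be periodicity groups at $v$ and $v'$, with sets $Y$ and $Y'$ as above. Let $\eta\in\G$ have source $x\in Y$ and range $y\in Y'$, and put
\[
\theta:=\iota_y^{-1}\circ\Ad\eta\circ\iota_x\colon P\to P'.
\]
For each finite tuple $F$ in $P$ there is $c\in v\C v'$ with $\theta(F)=F|_c$.
\end{lem}

\begin{proof}
Write $\eta=[a,b,z]$. For $U\in P$, the bisections $U|_b$ and $\theta(U)|_a$ contain the same element of $\G_z^z$. By Lemma \ref{L:local}, $F|_{b\lambda}=\theta(F)|_{a\lambda}$ for some $\lambda$. By \eqref{E:undo} there is $c'$ with $\theta(F)|_{a\lambda c'}=\theta(F)$. Take $c=b\lambda c'$.
\end{proof}

Such an $\eta$ always exists, and the lemma applies to $\eta^{-1}$ as well. So $\theta\Gamma\theta^{-1}=\Gamma'$, and \emph{the pair $(P,\Gamma)$ is independent of all choices up to isomorphism}. If $P=P'$, then $\theta\in\Gamma$. Taking $\eta=U_x$ shows that $\Gamma$ contains the inner automorphisms of $P$.

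\subsection{The structure of $P$}

\begin{thm}\label{T:structure}
The degree is constant on each $U\in P$. It defines a $\Gamma$-invariant homomorphism $d\colon P\to\bZ^k$ whose kernel $K$ is contained in $\{u_g:g\in N_v\}$. If the action is tight, then:
\begin{enumerate}
\item $\G_x^x\cong P$ for almost every $x$, and there is an exact sequence
\[
1\longrightarrow K\longrightarrow P\longrightarrow\Per_{G,\Lambda}\longrightarrow0;
\]
\item $K$ is trivial if and only if the action is weakly faithful;
\item $K\cong N_v$ if the action is finite-state and pseudo free.
\end{enumerate}
\end{thm}

\begin{proof}
The degree is locally constant on $U$, so it is constant on some $U|_\mu$. Since $U$ is a restriction of $U|_\mu$, it is constant on $U$. Restrictions preserve degrees, so $d$ is $\Gamma$-invariant. Let $d(U)=0$ and write $U$ as in \eqref{E:normal}. As $U\subseteq\Iso(\G)$, we have $a_\nu=\nu g$ with $g\in N_{s(\nu)}$. Choosing $\kappa$ with $U|_{\nu\kappa}=U$ gives $U=u_{g|_\kappa}$.

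(1) By Proposition \ref{P:tight} and the saturation property of $Y$, almost every $\G_x^x$ is isomorphic to $P$ by a map preserving degrees. A cycline triple $(\mu,g,\nu)$ gives isotropy of degree $d(\mu)-d(\nu)$ at every point of $Z(\nu)$, a set of positive measure. So $\Per_{G,\Lambda}\subseteq d(P)$. The reverse inclusion follows from \eqref{E:normal}.

(2) Let $K$ be trivial and $g\in N_w$. For almost every $x\in Z(w)$ the degree zero element $(u_g)_x$ is a unit. By \eqref{E:equal}, some $g|_{x(0,n)}$ is a unit. Conversely, if the action is weakly faithful, every $U\in K$ has a trivial restriction. Being recurrent, $U$ is trivial.

(3) By pseudo freeness and \eqref{E:equal}, the map $g\mapsto u_g$ is injective on $N_v$, and so is restriction along any path. By the finite-state condition, each finite subset of $N_v$ lies in a finite subset that is invariant under restriction along $v\Lambda v$. Every $\lambda\in v\Lambda v$ permutes this set, so a power of $\lambda$ fixes it pointwise. Hence $\{u_g:g\in N_v\}$ is recurrent. By Theorem \ref{T:P} we may choose $P$ to contain it.
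\end{proof}

\section{KMS States of $\O_{G,\Lambda}$}

We now identify the KMS simplex, give three applications, and then drop irreducibility.

\subsection{The KMS simplex}

\begin{thm}\label{T:main}
Let $(G,\Lambda)$ be any irreducible self-similar action, and let $P$ be a periodicity group at $v$ with holonomy group $\Gamma$. Put $R(\phi):=m(v)^{-1}\phi|_P$.
\begin{enumerate}
\item $R$ maps the KMS simplex of $\O_{G,\Lambda}$ onto $\Tr(P)^\Gamma$. It has a continuous affine right inverse $\tau\mapsto\phi_\tau$, determined by
\begin{equation}\label{E:phi}
\phi_\tau(B)=\sum_{U\in P}\tau(U)\,M\big(s(B\cap U)\big)\qquad(B\in\S_v).
\end{equation}
\item $R$ is an affine homeomorphism if and only if the action is tight. In particular, this is so for every finite-state action.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be a KMS state with field $(\tau_x)$, and put $f(U):=\phi(U)/m(w)$ for $U\in\U_w$. For $c=\mu g\in w\C$, the KMS condition gives
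\[
\int_{Z(\mu)}\tau_x(U_x)\,dM(x)=\phi(t_ct_c^*U)=\rho^{-d(c)}\phi(U|_c)=M(Z(\mu))\,f(U|_c).
\]
So $f(U|_c)$ is the average of $\tau_x(U_x)$ over $Z(\mu)$, and $f$ is bounded and harmonic. Let $U\in P$. By Lemma \ref{L:markov}(2), the averages of $\tau_x(U_x)$ over all cylinders in $Z(v)$ equal $f(U)$. As $P$ is countable, it follows that
\begin{equation}\label{E:const}
\tau_x\circ\iota_x=R(\phi)\quad\text{for almost every }x\in Z(v).
\end{equation}
Hence $R(\phi)$ is a trace. Also $f(U|_c)=f(U)$ for all $c\in v\C$, so $R(\phi)$ is $\Gamma$-invariant.

Conversely, let $\tau\in\Tr(P)^\Gamma$. For $x\in Y$ let $\tau_x$ be $\tau\circ\iota_x^{-1}$ on $\N_x$, and zero on $\G_x^x\setminus\N_x$. This function is positive definite. By Lemma \ref{L:transport} and the invariance of $\N$, we have $\tau_{r(\eta)}\circ\Ad\eta=\tau_{s(\eta)}$ whenever $\eta$ has source and range in $Y$. In particular each $\tau_x$ is a trace, and the field extends uniquely to an invariant field on the conull saturation of $Y$. For $B\in\S_v$ and $x\in Y$,
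\[
\tau_x(B_x)=\sum_{U\in P}\tau(U)1_{s(B\cap U)}(x).
\]
The saturation is covered by countably many translates of $Y$, so the field is measurable. By Theorem \ref{T:Nesh} it defines a KMS state $\phi_\tau$, which satisfies \eqref{E:phi}. Distinct elements of $P$ are disjoint, so $R(\phi_\tau)=\tau$ and the series \eqref{E:phi} converges uniformly in $\tau$. Choose $c_w\in v\C w$ for each $w$. Every KMS state satisfies
\[
\phi(B)=\sum_w\rho^{d(c_w)}\phi(t_{c_w}Bt_{c_w}^*)\qquad(B\in\S),
\]
and $t_{c_w}Bt_{c_w}^*\in\S_v$. So \eqref{E:phi} determines $\phi_\tau$, and $\tau\mapsto\phi_\tau$ is continuous and affine. This proves (1).

If the action is tight, then $\iota_x(P)=\G_x^x$ almost everywhere on $Z(v)$, by Proposition \ref{P:tight}. By \eqref{E:const}, $R(\phi)$ determines the field of $\phi$ on $Z(v)$, hence almost everywhere by invariance. So $R$ is injective.

If the action is not tight, then $\N_x\ne\G_x^x$ on a set of positive measure. The constant function $1$ and the indicator function of $\N$ are then different invariant measurable fields of traces. They define distinct KMS states, and $R$ maps both to the trivial character. The last assertion follows from Proposition \ref{P:fs}.
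\end{proof}

\begin{rem}\label{R:product}
The KMS states can be multiplied, by taking the pointwise product of their fields. By \eqref{E:const}, $R$ carries this product to the pointwise product of traces.
\end{rem}

\begin{rem}
Suppose that $V\in\S$ is a central unitary of $\O_{G,\Lambda}$, such as a periodicity unitary of \cite{LY19}. Then $(Vs_w)|_c=Vs_{s(c)}$, so $Vs_w\in\T_w$, and the two states in the last paragraph of the proof agree on $V$. Hence tightness is necessary for the KMS states to be determined by such unitaries, as they are in \cite{LY19, ABRW}.
\end{rem}

\subsection{Three applications}
The first contains the descriptions of the KMS simplex of $\O_{G,\Lambda}$ in \cite{LY19, ABRW}.

\begin{cor}\label{C:LY}
Let the action be irreducible and tight. If it is weakly faithful, then the KMS simplex is affinely homeomorphic to $\Tr(\Per_{G,\Lambda})$. If $k<\infty$, the converse also holds.
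\end{cor}

\begin{proof}
If the action is weakly faithful, then $P\cong\Per_{G,\Lambda}$ and $\Gamma$ is trivial, by Theorem \ref{T:structure}. Conversely, suppose that $k<\infty$ and $\Tr(P)^\Gamma\cong\Tr(\Per_{G,\Lambda})$. Then the extreme boundary of $\Tr(P)^\Gamma$ is homeomorphic to the torus dual to $\Per_{G,\Lambda}$. The map $\chi\mapsto\chi\circ d$ embeds the same torus in this boundary, and by invariance of domain it is onto. By the Krein--Milman theorem, every element of $\Tr(P)^\Gamma$ equals $1$ on $K$. This applies to the regular trace $\delta_1$, so $K$ is trivial.
\end{proof}

\begin{cor}
An irreducible action has a unique KMS state if and only if it is tight and weakly faithful and $\Per_{G,\Lambda}=\{0\}$.
\end{cor}

\begin{proof}
By Theorem \ref{T:main}, uniqueness means that the action is tight and $\Tr(P)^\Gamma$ is a point. This simplex contains $1$ and $\delta_1$, so it is a point exactly when $P$ is trivial. Now apply Theorem \ref{T:structure}.
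\end{proof}

Without amenability, the reduced algebra $\ca_r(\G)$ may be a proper quotient of $\O_{G,\Lambda}$. Let $\Rad(P)$ denote the amenable radical of $P$.

\begin{cor}\label{C:red}
Let the action be irreducible and tight. Then $\phi_\tau$ factors through $\ca_r(\G)$ if and only if $\tau$ vanishes outside $\Rad(P)$. So the KMS simplex of $\ca_r(\G)$ is affinely homeomorphic to $\Tr(\Rad(P))^\Gamma$.
\end{cor}

\begin{proof}
Let $L_x$ be the regular representation on $\ell^2(s^{-1}(x))$. Since $\iota_y$ is injective on $P$ for every $y\in Z(v)$, the group $P$ acts freely on $\{\eta:s(\eta)=x,\ r(\eta)\in Z(v)\}$. Hence $P$ generates a copy of $\ca_r(P)$ in $\ca_r(\G)$. If $\phi_\tau$ factors through $\ca_r(\G)$, then $\tau$ is a tracial state of $\ca_r(P)$. Every tracial state of a reduced group C*-algebra vanishes on the group elements outside the amenable radical \cite[Theorem 4.1]{BKKO}.

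Conversely, suppose that $\tau$ is supported on $\Rad(P)$. Then almost every $\tau_x$ is supported on an amenable subgroup, and so it is a state of $\ca_r(\G_x^x)$. Compressing $L_x$ to $\ell^2(\G_x^x)$ gives
\[
\Big|\sum_{\gamma\in\G_x^x}h(\gamma)\tau_x(\gamma)\Big|\le\|L_x(h)\|
\]
for $h$ in the span of $\S$. Integrating over $x$, we see that $\phi_\tau$ is bounded for the reduced norm. Finally, $\Gamma$ contains the inner automorphisms, so $\Gamma$-invariant traces on $\Rad(P)$ extend by zero to $\Gamma$-invariant traces on $P$.
\end{proof}

\subsection{Reducible actions}\label{SS:reducible}
Now let $(G,\Lambda)$, $\beta>0$ and $\br$ be arbitrary, and put $\rho=e^{\beta\br}$. The reduction below is modelled on the one in \cite{Chr18} for trivial $G$.

The \emph{components} are the classes of the equivalence relation $v\C w\ne\mt\ne w\C v$ on $\Lambda^0$. For a component $D$ put $\overline D:=\{v:v\Lambda D\ne\mt\}$, $\Lambda_D:=D\Lambda D$ and $G_D:=DGD$. If $\Lambda_D$ is source-free, then $(G_D,\Lambda_D)$ is an irreducible action. Its path groupoid $\G_D$ is the reduction of $\G$ to the closed set $\Lambda_D^\infty$. We call $D$ \emph{critical} if
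\begin{itemize}
\item $\Lambda_D$ is source-free, and Proposition \ref{P:PF} assigns $\rho$ to $(G_D,\Lambda_D)$;
\item for some $n$, the submatrix of $T_n$ indexed by $\overline D\setminus D$ is empty or has spectral radius less than $\rho^n$.
\end{itemize}

\begin{thm}\label{T:reducible}
For each critical component $D$ there is a convex set $\Sigma_D$ of KMS$_\beta$ states of $\O_{G,\Lambda}$ which is affinely homeomorphic to the KMS simplex of $\O_{G_D,\Lambda_D}$. Every KMS$_\beta$ state is uniquely a convex combination of at most one state from each $\Sigma_D$. If $(G_D,\Lambda_D)$ is tight, for instance if $(G,\Lambda)$ is finite-state, then $\Sigma_D\cong\Tr(P_D)^{\Gamma_D}$.
\end{thm}

\begin{proof}
Put $S_q:=\rho^{-q}T_q$. Let $X_D$ be the set of infinite paths having a tail in $\Lambda_D^\infty$. It is the saturation of $\Lambda_D^\infty$, and these sets are pairwise disjoint.

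Let $D$ be critical, with $n$ as in the definition. Let $y$ be the eigenvector of $(G_D,\Lambda_D)$, extended by zero, and let $E$ be the space of vectors supported on $\overline D\setminus D$. Every $S_q$ preserves $E$ and $y+E$, and $S_n^j\to0$ on $E$. So $y+E$ contains a unique $S_n$-fixed vector, namely $\lim_jS_n^jy$. It is nonnegative and $G$-invariant, and by uniqueness it is fixed by every $S_q$. Normalize it to a probability vector $m_D$, with admissible measure $M_D$. Almost every path has all its vertices in $\overline D$, and
\[
M_D\{x:x(jn)\notin D\}=\big\|S_n^j\big(m_D1_{\overline D\setminus D}\big)\big\|_1\to0.
\]
A path that reaches $D$ and stays in $\overline D$ stays in $D$. Hence $M_D(X_D)=1$.

Conversely, let $M$ be an admissible probability measure with vector $m$. The support $V$ of $m$ is a union of components, and $\overline D\subseteq V$ whenever $D\subseteq V$. Let $D_1,\dots,D_l$ be the components in $V$ with $D_i\Lambda V=D_i\Lambda D_i$, and put $W:=V\setminus\bigcup_iD_i$. The eigenvalue equations give $w\Lambda^qV\neq\mt$ for all $w\in V$ and all $q$. So, for large $n$, every $w\in W$ is the range of a path of degree $n$ with source in $\bigcup_iD_i$. Then $S_n(m1_W)<m$ on $W$, and the submatrix of $S_n$ indexed by $W$ has spectral radius less than $1$. As above, $M$ is concentrated on $\bigcup_iX_{D_i}$. Each $D_i$ is critical, because $m|_{D_i}$ is a positive invariant eigenvector for $\Lambda_{D_i}$ and $\overline{D_i}\setminus D_i\subseteq W$. The restriction of $M$ to $X_{D_i}$ is determined by its restriction to $\Lambda_{D_i}^\infty$, which is unique up to a scalar by Proposition \ref{P:PF}. So $M$ is a convex combination of the mutually singular measures $M_D$.

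Let $\Sigma_D$ be the set of KMS$_\beta$ states with measure $M_D$. Theorem \ref{T:Nesh} now gives the unique decomposition. Invariant fields on $X_D$ correspond to invariant fields on $\Lambda_D^\infty$. This gives an affine bijection $\psi\mapsto\phi$ from the KMS simplex of $\O_{G_D,\Lambda_D}$ onto $\Sigma_D$. It is continuous, because
\[
\phi(B)=M_D(\Lambda_D^\infty)\lim_j\sum_{\lambda\in\Lambda^{jn}D}\rho^{-jn}\,\psi\big((s_\lambda^*Bs_\lambda)\cap\G_D\big)\qquad(B\in\S)
\]
uniformly in $\psi$. The last assertion is Theorem \ref{T:main}.
\end{proof}

\section{Examples}\label{S:eg}

In this section $k=1$, the graph $\Lambda$ is strongly connected, $\rho>1$, and $G$ is a group. A cycline triple $(\mu,g,\nu)$ has $Z(\mu)=Z(\nu)$, so \eqref{E:M} gives $\rho^{d(\mu)}=\rho^{d(\nu)}$. Thus $\Per_{G,\Lambda}=\{0\}$ and $P=K$. We write $\bZ_2$ for the $2$-adic integers.

\subsection{Every simplex of invariant traces occurs}

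\begin{thm}\label{T:range}
Let $H$ be a countable group and $\Gamma_0\le\Aut(H)$. There is a pseudo free finite-state action on the graph with one vertex and four edges whose KMS simplex is $\Tr(H)^{\Gamma_0}$. If $H$ is amenable and $\Gamma_0$ is cyclic, the acting group can be taken to be amenable.
\end{thm}

\begin{proof}
Passing to a subgroup with the same orbits, we may assume that $\Gamma_0$ is countable. Choose a free subgroup $L\le SL_2(\bZ)$ and a surjection $L\to\Gamma_0$, with $L$ cyclic if $\Gamma_0$ is. Put $G:=(H\times\bZ^2)\rtimes L$, and label the edges by $\{0,1\}^2$. Following the affine automata of Brunner and Sidki \cite{BS98}, for $g=(h,b,A)$ and an edge $e$ write $b+Ae=e'+2b'$, with $e'$ an edge and $b'\in\bZ^2$. Define
\[
g\cdot e:=e',\qquad g|_e:=(h,b',A).
\]
This is a self-similar action, in which $g$ acts on $\Lambda^\infty=\bZ_2^2$ by $z\mapsto b+Az$. It is finite-state, because $\|b'\|_\infty\le(\|b\|_\infty+\|A\|+1)/2$. If $g\cdot\mu=\mu$ and $g|_\mu=1$, then $h=1$ and $A=1$, and consequently $b=0$. So the action is pseudo free. We have $N_v=H$, so $P=H$ by Theorem \ref{T:structure}(3). Restriction along $\mu g$ acts on $H$ by $h\mapsto g^{-1}hg$. Hence the $\Gamma$-invariant traces are the $\Gamma_0$-invariant ones.
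\end{proof}

With Theorem \ref{T:main}, this determines exactly which simplices arise from irreducible tight actions. Take $H=\bigoplus_\bZ\bZ/2\bZ$ with the shift. We obtain the simplex of shift invariant measures on $\{0,1\}^\bZ$, which is the Poulsen simplex \cite{LOS78}. This action satisfies all the hypotheses of \cite{LY19} except local faithfulness.

\subsection{Unital Katsura algebras}
Let $A=T_1$, and let $B$ be an integer matrix with $|B(v,w)|\le A(v,w)$. Label $v\Lambda^1w$ by the integers $0\le j<A(v,w)$. The group $\bZ$ fixes the vertices and acts on edges by
\[
gB(v,w)+j=(g|_j)A(v,w)+g\cdot j
\]
(see \cite{EP17}). This action is finite-state, since the absolute value of $g|_j$ is at most $|g|$. For a path $\lambda$, let $q(\lambda)$ be the product of the ratios $B(v,w)/A(v,w)$ over its edges. Then $N_v=\{g:gq(\lambda)\in\bZ\text{ for all }\lambda\in v\Lambda\}$, and $g|_\lambda=gq(\lambda)$ for $g\in N_v$.

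If $q$ vanishes on some edge, the action is weakly faithful. Otherwise it is pseudo free, $P=N_v$, and the cycles at $v$ act on $N_v$ by automorphisms. So $N_v\ne0$ forces $q=\pm1$ on all cycles. Conversely, if $q=\pm1$ on all cycles, then $q$ takes finitely many values on $v\Lambda$, and $N_v\cong\bZ$. In this case $\Gamma=q(v\Lambda v)$. Thus the KMS simplex is
\begin{itemize}
\item the simplex of probability measures on $\bT$, if $q=1$ on all cycles;
\item the simplex of probability measures on $[-1,1]$, if $q=\pm1$ on all cycles and $-1$ occurs;
\item a point, in all other cases.
\end{itemize}

\subsection{Beyond the finite-state condition}
Let $G=\bZ^2$ act trivially on the graph with one vertex and edges $0,1$. Any two endomorphisms of $\bZ^2$ can serve as the restriction maps. If $x$ is not eventually periodic, then $\G_x^x$ is the direct limit of $\bZ^2$ under these maps, taken along $x$.

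First take $(a,b)|_0=(a,0)$ and $(a,b)|_1=(a,a+b)$. This action is not finite-state. If $\lambda$ contains a $0$, then $(a,b)|_\lambda=(a,ja)$, where $j$ is the number of $1$'s after the last $0$. So the action is tight by Proposition \ref{P:fs}. The subgroup $\{u_{(a,0)}:a\in\bZ\}$ is a periodicity group, and $\Gamma$ is trivial because restrictions preserve $a$. The KMS states are therefore parametrized by the probability measures on $\bT$.

A different choice of endomorphisms shows that the conclusion of Theorem \ref{T:main}(2) cannot be extended to all actions by changing the definition of $P$.

\begin{thm}\label{T:wild}
Let $(a,b)|_j=(a+jb,2b)$ for $j=0,1$. This is a pseudo free action of an amenable group with the following properties.
\begin{enumerate}
\item For every group $H$, the set of $x$ with $\G_x^x\cong H$ is null.
\item The product of KMS states from Remark \ref{R:product} is not jointly continuous. So there is no product preserving homeomorphism from the KMS simplex onto a set of traces on a discrete group.
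\end{enumerate}
\end{thm}

\begin{proof}
Both endomorphisms are injective, so the action is pseudo free. Identify $x=x_1x_2\cdots$ with $\sum_ix_i2^{i-1}\in\bZ_2$, so that $M$ is the Haar measure. Let $x^{(n)}$ be the $n$th partial sum. Then $(a,b)|_{x(0,n)}=(a+bx^{(n)},2^nb)$. Hence, outside a countable set of $x$,
\[
\G_x^x\cong H_x:=\{(a,b)\in\bZ[1/2]^2:a+bx\in\bZ_2\}.
\]

(1) The element $2^{-n}(-x^{(n)},1)$ lies in $H_y$ if and only if $y\equiv x\pmod{2^n}$. So the groups $H_x$ are distinct subgroups of $\bQ^2$. Any isomorphism between two of them is given by an element of the countable group $GL_2(\bQ)$. Hence each isomorphism type occurs for only countably many $x$.

(2) Let $x=j+2x'$. Conjugation by $s_j^*$ takes $(a,b)\in H_x$ to $(a+jb,2b)\in H_{x'}$, and so it preserves $a+bx\in\bZ_2$. Conjugation by $u_g$ is trivial. Let $\chi_l(z):=\exp(2\pi iz/2^l)$ for $z\in\bZ_2$. Then the functions
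\[
\chi_l(a+bx),\qquad\overline{\chi_l(a+bx)},\qquad1_{\{b=0\}}
\]
are invariant fields of traces. Denote their KMS states by $\phi_l$, $\phi_l'$ and $\psi$. The value $\phi_l(u_{(a,b)})$ is $\chi_l(a)$ if $2^l$ divides $b$, and is zero otherwise. It converges to $\psi(u_{(a,b)})$ as $l\to\infty$, and so does $\phi_l'(u_{(a,b)})$. Every KMS state satisfies $\phi(s_\mu u_gs_\nu^*)=\delta_{\mu,\nu}2^{-d(\mu)}\phi(u_g)$, because the isotropy has degree zero almost everywhere. So $\phi_l\to\psi$ and $\phi_l'\to\psi$.

However, the product $\phi_l\phi_l'$ has the constant field $1$, and so takes the value $1$ at $u_{(0,1)}$. The product $\psi\psi=\psi$ vanishes there. Thus the product is not continuous, whereas the pointwise product of traces on a discrete group is.
\end{proof}

\end{document}
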